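\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\numberwithin{equation}{section}

\title{Splittings and algebraic $K$-theory of quantum permutation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $n\geq4$ the quantum permutation algebra $A_s(n)$ splits as an amalgamated free product, and that the pieces can be split further, in the way a Haken $3$-manifold is cut along surfaces. From this we determine all the algebraic $K$-groups of $A_s(n)$, with coefficients in any regular noetherian algebra and with explicit generators. We obtain the corresponding results for the free orthogonal and free unitary quantum groups. In particular, all finitely generated projective modules over $A_o(n)$ and $A_u(n)$ are stably free.
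\end{abstract}

\maketitle

\section{Introduction}

The quantum permutation algebra $A_s(n)$ is the complex algebra generated by the entries of an $n\times n$ matrix $u=(u_{ij})$, subject to the condition that each row and each column consists of pairwise orthogonal idempotents with sum $1$. With $\Delta(u_{ij})=\sum_lu_{il}\otimes u_{lj}$, it is the Hopf algebra of Wang's quantum group $S_n^+$ \cite{wan98}.

Assume that $n\geq4$. The comodules over $A_s(n)$ were classified by Banica \cite{ba99}, and the $K$-theory of its $C^*$-completions was computed by Voigt \cite{voi17}. Bichon, Franz and Gerhold \cite{bfg} proved that $A_s(n)$ is Calabi-Yau of dimension $3$, with the cohomology of a $3$-sphere. Homologically, then, it behaves like the group algebra of a closed aspherical $3$-manifold.

For a $3$-manifold group, duality is only a first step. When the manifold is Haken, it can be cut repeatedly along incompressible surfaces, and this is how Waldhausen \cite{wal} determined the projective modules and the higher $K$-groups of its group ring. We show that $A_s(n)$ can be cut in the same way, with the following consequence.

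\begin{theorem}\label{thm:main}
Let $n\geq4$ and let $R$ be a regular noetherian $\C$-algebra. For every $m\in\Z$, multiplication by the classes $[1]$ and $[u_{ij}]$, $1\leq i,j\leq n-1$, of $K_0(A_s(n))$ and by the class $[u]\in K_1(A_s(n))$ defines an isomorphism
$$K_m(R)^{n^2-2n+2}\oplus K_{m-1}(R)\simeq K_m(R\otimes A_s(n)).$$
\end{theorem}

Thus the finitely generated projective modules are classified up to stable isomorphism by $n^2-2n+2$ integers, and they are all stably built from the modules $u_{ij}A_s(n)$. We have
$$K_1(A_s(n))\simeq(\C^*)^{n^2-2n+2}\times\Z,$$
where the factor $\Z$ is generated by the matrix $u$ itself. The negative $K$-groups vanish, and adjoining polynomial variables to $A_s(n)$ does not change its $K$-theory.

The first cut is easy to state. Let $H_k$ be the subalgebra generated by the first $k$ rows of $u$, and put
$$\Pi_k=\C\Big\langle q_1,\ldots,q_n\ \Big|\ q_j^2=q_j,\ \sum_jq_j=k\Big\rangle .$$

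\begin{theorem}\label{thm:split}
Let $2\leq k\leq n-2$. The map $q_j\mapsto\sum_{i\leq k}u_{ij}$ embeds $\Pi_k$ in $A_s(n)$, and $A_s(n)$ is the amalgamated free product over $\Pi_k$ of the subalgebras generated by the first $k$ rows and by the last $n-k$ rows:
$$A_s(n)=H_k*_{\Pi_k}H_{n-k}.$$
Both factors are projective over $\Pi_k$ on either side, and contain it as a bimodule direct summand.
\end{theorem}

The algebra $\Pi_k$ plays the part of the surface. We go on cutting between rows, and then between columns, until only very small algebras remain (Theorems \ref{thm:rows} and \ref{thm:columns}). The method also applies to the coordinate algebras $A_o(n)$ and $A_u(n)$ of the free orthogonal and free unitary quantum groups \cite{wan95}.

\begin{theorem}\label{thm:orth}
Let $n\geq2$ and let $R$ be a regular noetherian $\C$-algebra. For every $m\in\Z$,
$$K_m(R\otimes A_o(n))\simeq K_m(R)\oplus K_{m-1}(R),\qquad K_m(R\otimes A_u(n))\simeq K_m(R)\oplus K_{m-1}(R)^2 .$$
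Every finitely generated projective module over $A_o(n)$ or $A_u(n)$ is stably free.
\end{theorem}

The closest earlier results are the operator $K$-theory computations of Voigt \cite{voi11,voi17} and Vergnioux--Voigt \cite{vv}, obtained through the Baum--Connes conjecture, and the ranks we find agree with theirs. Those arguments rest on homotopy invariance, which algebraic $K$-theory lacks in general. Nor is Quillen's theorem on filtered noetherian rings available, since $A_s(n)$ is not noetherian for $n\geq5$. For group algebras, results of the above kind are the content of the Farrell--Jones conjecture. To our knowledge, the splittings are new, and even the algebraic $K_0$ of these algebras was unknown outside the noetherian cases.

Several ingredients have antecedents. Algebras generated by some of the rows of $u$ were studied by Banica, Skalski and So\l tan \cite{bss}. The algebra $\Pi_k$ is a corner of a deformed preprojective algebra in the sense of \cite{cbh}. The semisimplicity argument of Proposition \ref{prop:coideal} is a standard one for quantum homogeneous spaces, see \cite{ms,dcy}. Amalgamated decompositions of free wreath products, in which $S_n^+$ stays in one piece, were found by Fima and Troupel \cite{ft}.

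Section 2 collects the background. We cut along rows in Section 3 and along columns in Section 4. Theorem \ref{thm:main} is proved in Section 5, where we also treat quantum reflection groups, and Theorem \ref{thm:orth} in Section 6.

\section{Preliminaries}

\subsection{Notations and conventions}
Algebras are unital $\C$-algebras. The letter $R$ denotes a regular noetherian algebra, that is, a left and right noetherian algebra whose finitely generated modules have finite projective dimension. All other algebras have at most countable dimension. A ring is \textsl{regular coherent} if every finitely presented left or right module has a finite resolution by finitely generated projective modules. The groups $K_m$, $m\in\Z$, are those of nonconnective algebraic $K$-theory. We write $a\perp b$ for $ab=0=ba$.

\subsection{Amalgamated free products and $K$-theory}

\begin{definition}
An inclusion of algebras $C\subset B$ is \textsl{admissible} if $B$ is projective as a left and as a right $C$-module, and $B=C\oplus B^\circ$ for some sub-$C$-bimodule $B^\circ$. An amalgam $B_1*_CB_2$ is admissible if both inclusions are.
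\end{definition}

Composites of admissible inclusions are admissible, and so is any inclusion of a finite-dimensional semisimple algebra. An admissible amalgam has the normal form \cite{cohn,wal}
\begin{equation}\label{eq:normal}
B_1*_CB_2=C\oplus\bigoplus_{r\geq1}\ \bigoplus_{i_1\neq i_2\neq\cdots\neq i_r}B_{i_1}^\circ\otimes_C\cdots\otimes_CB_{i_r}^\circ ,
\end{equation}
which shows that the inclusions $B_i\subset B_1*_CB_2$ are admissible. We shall also use Cohn's theorem \cite{cohn} that the $B_i$ embed in the amalgam as soon as both $B_i/C$ are flat left $C$-modules.

The next statement gathers Theorems 1, 3, 4 and Corollary 4.2 of \cite{wal}; see \cite{bl} for the passage to negative degrees.

\begin{theorem}[Waldhausen]\label{thm:wald}
Let $C\subset B_1$ and $C\subset B_2$ be inclusions of rings having bimodule complements that are free on each side, and let $B=B_1*_CB_2$.
\begin{enumerate}
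\item If $C[\Z^d]$ is regular coherent for all $d\geq0$, the square formed by the $K$-theory spectra of $C$, $B_1$, $B_2$ and $B$ is homotopy cartesian.
\item If $C$ is regular noetherian and $B_1$, $B_2$ are regular coherent, then $B$ is regular coherent.
\end{enumerate}
Moreover, if $S$ is regular noetherian and $M$ is an $S$-bimodule that is free of finite rank on each side, the tensor algebra $T_S(M)$ is regular coherent and $K_*(S)\to K_*(T_S(M))$ is bijective.
\end{theorem}

\begin{definition}
An algebra $B$ is \textsl{stably regular} if $R\otimes B$ is regular coherent for every $R$. It is \textsl{$K$-free} if $K_0(B)$ is free abelian of finite rank and the product $K_m(R)\otimes K_0(B)\to K_m(R\otimes B)$ is bijective for every $R$ and $m$.
\end{definition}

Finite-dimensional semisimple algebras and $\C[x]$ have both properties, and both properties are Morita invariant.

\begin{proposition}\label{prop:MV}
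Let $B=B_1*_CB_2$ be an admissible amalgam with $C$ stably regular.
\begin{enumerate}
\item For every $R$ there is an exact sequence
$$\cdots\to K_m(R\otimes C)\to K_m(R\otimes B_1)\oplus K_m(R\otimes B_2)\to K_m(R\otimes B)\overset{\partial}{\to}K_{m-1}(R\otimes C)\to\cdots$$
\item Assume that $C$, $B_1$, $B_2$ are $K$-free and that $\varphi\colon K_0(C)\to K_0(B_1)\oplus K_0(B_2)$ has torsion-free cokernel. Then $K_0(B)=\Coker\varphi$. If $\kappa_1,\ldots,\kappa_s\in K_1(B)$ are such that the $\partial\kappa_i$ form a basis of $\Ker\varphi$, the products give isomorphisms
$$\big(K_m(R)\otimes K_0(B)\big)\oplus K_{m-1}(R)^s\simeq K_m(R\otimes B).$$
In particular, $B$ is $K$-free if $\varphi$ is split injective.
\end{enumerate}
\end{proposition}

\begin{proof}
The complement of $C$ in $B_i[t]$ is the direct sum of a countably generated projective module and a free module of infinite rank. It is therefore free on each side, by Eilenberg's swindle. Since $R[\Z^d]$ is regular noetherian, Theorem \ref{thm:wald} applies to the amalgam of $R\otimes B_1[t]$ and $R\otimes B_2[t]$ over $R\otimes C$. The square for the algebras $R\otimes B_i$ is a retract of this one, so it is homotopy cartesian too. This gives (1).

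In (2), the first arrow of the sequence is $\id\otimes\varphi$, and $\varphi$ is the direct sum of an isomorphism and a zero map between free abelian groups. We obtain exact sequences
$$0\to K_m(R)\otimes\Coker\varphi\to K_m(R\otimes B)\to K_{m-1}(R)\otimes\Ker\varphi\to0 .$$
Taking $R=\C$ and $m=0$ identifies $K_0(B)$. The sequences are split by the products with the $\kappa_i$, because $\partial(y\cdot\kappa_i)=\pm y\cdot\partial\kappa_i$.
\end{proof}

\begin{lemma}\label{lem:boundary}
In the situation of Proposition \ref{prop:MV}, let $\rho\in M_n(C)$ be idempotent. Let $w_1$ be a $k\times n$ matrix over $B_1$ and $w_2$ an $(n-k)\times n$ matrix over $B_2$, with
$$w_1w_1^t=1,\quad w_2w_2^t=1,\quad w_1^tw_1=\rho,\quad w_2^tw_2=1-\rho.$$
Then $w=\binom{w_1}{w_2}$ lies in $\mathrm{GL}_n(B)$, and $\partial[w]=\pm([\rho]-k[1])$.
\end{lemma}

\begin{proof}
Put $P=\rho C^n\oplus C^{n-k}$. We have isomorphisms $\alpha_1=w_1\oplus1\colon P\otimes_CB_1\to B_1^n$ and $\alpha_2=1\oplus w_2^t\colon P\otimes_CB_2\to B_2^n$, and $\alpha_1\alpha_2^{-1}=w$ over $B$. The $\alpha_i$ trivialize the two images of $[P]-[C^n]$. They thus define a loop in the homotopy pushout, with boundary $\pm([P]-[C^n])$, whose class in $K_1(B)$ is $[\alpha_1\alpha_2^{-1}]$.
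\end{proof}

\subsection{Comodules}
The algebra $A_o(n)$ is generated by the entries of an $n\times n$ matrix $v$ with $vv^t=1=v^tv$. In this subsection $A$ is either $A_s(n)$ with $n\geq4$, or $A_o(n)$ with $n\geq2$. It is a cosemisimple Hopf $*$-algebra with self-adjoint generators, and its Haar state $h$ is a faithful trace.

Let $W=\C^n$ be the fundamental comodule. We need two facts \cite{ba96,ba99,bs}, valid for left and for right comodules.
\begin{enumerate}
\item The simple comodules form a sequence $V_0=\C,V_1,V_2,\ldots$, and $W^{\otimes r}$ is the direct sum of one copy of $V_r$ and of comodules $V_s$ with $s<r$.
\item The colinear maps $W^{\otimes s}\to W^{\otimes r}$ are spanned by the maps $T_\pi$, where $\pi$ is a noncrossing partition of $s$ inputs and $r$ outputs; for $A_o(n)$ only pairings occur. The matrix coefficients of $T_\pi$ are $1$ on labellings that are constant on each block of $\pi$, and $0$ on the others.
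\end{enumerate}
Let $N_r\subset W^{\otimes r}$ be the sum of the images of all the maps $\id\otimes f\otimes\id$. Here, for $A_s(n)$, the map $f$ is $1\mapsto\sum_je_j$ or $e_j\mapsto e_j\otimes e_j$, and for $A_o(n)$ it is $1\mapsto\sum_je_j\otimes e_j$.

\begin{lemma}\label{lem:top}
The comodule $W^{\otimes r}/N_r$ is a quotient of $V_r$.
\end{lemma}

\begin{proof}
It suffices to see that $N_r$ contains the image of $T_\pi$ when $\pi$ has fewer inputs than outputs. If no block of $\pi$ contains two outputs, some output is a singleton. Otherwise, take two outputs of the same block at minimal distance. Either they are adjacent, or the outputs between them are singletons. In every case $T_\pi$ factors through one of the maps $\id\otimes f\otimes\id$.
\end{proof}

\section{Cutting along the rows}

Fix $n\geq4$ and put $A=A_s(n)$. It is convenient to define the pieces by generators and relations, and to prove afterwards that they embed in $A$.

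From now on $H_k$ is the algebra generated by elements $u_{ij}$, $i\leq k$, $j\leq n$, such that each row consists of orthogonal idempotents with sum $1$, and $u_{ij}\perp u_{i'j}$ for $i\neq i'$. We let $T_k$ be the algebra generated by idempotents $q_j,p_j$, $j\leq n$, with
$$\sum_jq_j=k,\qquad\sum_jp_j=1,\qquad p_i\perp p_j\ \ (i\neq j),\qquad p_j\perp q_j .$$
There are algebra maps
$$\Pi_k\to H_k,\quad q_j\mapsto\sum_{i}u_{ij};\qquad\Pi_k\to H_{n-k},\quad q_j\mapsto1-\sum_{i}u_{ij};\qquad\Pi_k\to T_k,\quad q_j\mapsto q_j .$$

\begin{theorem}\label{thm:rows}
We have admissible amalgams
$$A=H_k*_{\Pi_k}H_{n-k}\quad(2\leq k\leq n-2),\qquad H_{k+1}=H_k*_{\Pi_k}T_k\quad(2\leq k\leq n-3).$$
In particular, for these values of $k$, the algebras $\Pi_k$, $H_k$ and $T_k$ embed in $A$.
\end{theorem}

This contains Theorem \ref{thm:split}. The two equalities will be read off from the presentations. The substance is admissibility, which we obtain from the coaction of $A$ on the columns.

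\subsection{Coideal subalgebras}

\begin{proposition}\label{prop:coideal}
Let $A$ be $A_s(n)$ or $A_o(n)$, and let $\Pi\subset A$ be a right coideal $*$-subalgebra. Let $B$ be a right $A$-comodule $*$-algebra, with colinear $*$-algebra maps $\Pi\to B\to A$ whose composite is the inclusion. Then $\Pi\subset B$ is admissible, with a colinear bimodule retraction.
\end{proposition}

\begin{proof}
Equip $A$ with the inner product $h(a^*b)$. Its isotypic components are finite-dimensional and mutually orthogonal, so $A=\Pi\oplus\Pi^\perp$. The space $\Pi^\perp$ is a subcomodule, and it is a $\Pi$-bimodule because $h$ is a trace. Composing $B\to A$ with the projection onto $\Pi$ gives the retraction.

Now consider the category of right $\Pi$-modules in right $A$-comodules. If $V$ is a finite-dimensional unitary comodule, the object $V\otimes\Pi$ has an invariant inner product and finite-dimensional isotypic components. The adjoint of right multiplication by $x\in\Pi$ is right multiplication by $x^*$. Hence every subobject of $V\otimes\Pi$ is complemented by its orthogonal. The endomorphism algebra of $V\otimes\Pi$ is $\operatorname{Hom}^A(V,V\otimes\Pi)$, which is finite-dimensional. So $V\otimes\Pi$ is a finite direct sum of simple objects, each of them projective as a $\Pi$-module.

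The object $B$ is the sum of the images of the multiplication maps $V\otimes\Pi\to B$, where $V$ runs over its finite-dimensional subcomodules. It is therefore a direct sum of such simple objects, and is a projective right $\Pi$-module. The involution exchanges left and right.
\end{proof}

The algebras $\Pi_k$, $H_k$ and $T_k$ are $*$-algebras with self-adjoint generators. Each of their generating families $(z_j)_{j\leq n}$ may be sent to $\big(\sum_lz_l\otimes u_{lj}\big)_j$. This respects the relations, and makes them right $A$-comodule $*$-algebras.

\begin{lemma}\label{lem:sphere}
For $2\leq k\leq n-2$, the map $\Pi_k\to A$, $q_j\mapsto\sum_{i\leq k}u_{ij}$, is injective.
\end{lemma}

\begin{proof}
Filter $\Pi_k$ by the degree in the $q_j$. Multiplication induces a colinear surjection $W^{\otimes r}\to\gr_r\Pi_k$, which kills $N_r$ by the two defining relations. By Lemma \ref{lem:top}, $\gr_r\Pi_k$ is simple or zero.

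Give the image of $\Pi_k$ the quotient filtration. If the map is not injective, some graded piece of the image vanishes. So do all the following ones, and the image is finite-dimensional.

To exclude this, let $e,f$ be the free idempotents generating $\C^2*\C^2$. Define a representation of $A$ by placing
$$\begin{pmatrix}e&1-e\\1-e&e\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}f&1-f\\1-f&f\end{pmatrix}$$
in the rows and columns $\{1,k+1\}$ and $\{2,k+2\}$ respectively, and $1$ on the rest of the diagonal. It sends $q_1$ to $e$ and $q_2$ to $f$, so the image of $\Pi_k$ is infinite-dimensional.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rows}}
In $H_k*_{\Pi_k}H_{n-k}$, the upper entries of column $j$ are orthogonal idempotents with sum $q_j$, and the lower entries are orthogonal idempotents with sum $1-q_j$. Given the relations of the two factors, this is equivalent to the whole column being a partition of unity. So the amalgam is $A$. In the same way $H_k*_{\Pi_k}T_k=H_{k+1}$, with $p_j=u_{k+1,j}$.

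By Lemma \ref{lem:sphere}, $\Pi_k$ is a right coideal $*$-subalgebra of $A$. The maps from $\Pi_k$ to $H_k$, $H_{n-k}$ and $T_k$, and from these algebras to $A$, are colinear $*$-algebra maps. Proposition \ref{prop:coideal} shows that the amalgams are admissible, and the last assertion follows from \eqref{eq:normal}. \qed

\begin{rem}
The splitting is also one of probability spaces. Take the complements in \eqref{eq:normal} to be the kernels of the colinear retractions above. The sum of the terms other than $\Pi_k$ is then a subcomodule and a $\Pi_k$-bimodule. It contains no nonzero coinvariant element, so it is killed by $h$, and is therefore orthogonal to $\Pi_k$. Thus the two factors are free with amalgamation, and $L^\infty(S_n^+)$ is the amalgamated free product of their weak closures over that of $\Pi_k$.
\end{rem}

\section{Cutting along the columns}

By Theorem \ref{thm:rows}, $A_s(n)$ is assembled from two copies of $H_2$ and the algebras $T_k$, along the algebras $\Pi_k$. To cut these, we introduce the following algebras.
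\begin{itemize}
\item $L_r$ is freely generated by idempotents $q_1,\ldots,q_r$.
\item $C_r$ is generated by pairwise orthogonal idempotents $p_1,\ldots,p_r$ and idempotents $q_1,\ldots,q_r$, with $p_j\perp q_j$.
\item $D_r$ is generated by two families $a_1,\ldots,a_r$ and $b_1,\ldots,b_r$ of pairwise orthogonal idempotents, with $a_j\perp b_j$.
\item $F=\C^2*\C[x]$ is freely generated by an idempotent $e$ and an element $x$.
\end{itemize}
Partial sums along the rows define the \textsl{standard maps}
\begin{align*}
\C[x]&\to L_r,& x&\mapsto\textstyle\sum_jq_j;\\
F&\to C_r,& (e,x)&\mapsto\big(\textstyle\sum_jp_j,\sum_jq_j\big);\\
L_2&\to D_r,& (q_1,q_2)&\mapsto\big(\textstyle\sum_ja_j,\sum_jb_j\big).
\end{align*}
We also view $L_2$ as the subalgebra of $C_2$ generated by $q_1,q_2$. Comparing presentations gives
\begin{equation}\label{eq:columns}
\Pi_k=L_r*_{\C[x]}L_{n-r},\quad T_k=C_r*_FC_{n-r},\quad H_2=D_r*_{L_2}D_{n-r},\quad D_{r+1}=D_r*_{L_2}C_2 .
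\end{equation}
In the first three formulas, the map to the second factor is the standard one, preceded respectively by the automorphism
$$x\mapsto k-x,\qquad(e,x)\mapsto(1-e,k-x),\qquad(q_1,q_2)\mapsto(1-q_1,1-q_2).$$
In the last formula, $a_{r+1}=p_1$ and $b_{r+1}=p_2$.

\begin{theorem}\label{thm:columns}
For $r\geq2$ the three standard maps are admissible inclusions, and so is $L_2\subset C_2$. Hence the first three amalgams in \eqref{eq:columns} are admissible for $2\leq r\leq n-2$, and the last one for all $r\geq2$.
\end{theorem}

The proof occupies the rest of the section.

\subsection{Projectivity}
The relations of $C_r$ give the rewriting rules
$$p_ip_j\to\delta_{ij}p_j,\qquad q_jq_j\to q_j,\qquad p_jq_j\to0,\qquad q_jp_j\to0,$$
and all their overlaps resolve. By the diamond lemma \cite{ber}, the words in the $p_j$ and $q_j$ that contain none of the left-hand sides form a basis of $C_r$. We call them reduced words.

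\begin{lemma}\label{lem:proj}
Let $r\geq2$. The standard maps $F\to C_r$ and $\C[x]\to L_r$ are injective, and their cokernels are projective on either side.
\end{lemma}

\begin{proof}
Reversing words exchanges left and right, so we consider left modules. Filter $C_r$ by the number of letters $q_j$, and let $G=\gr C_r$. It has the same basis of reduced words. In $G$, left multiplication by $q_j$ kills the reduced words that begin with $p_j$ or $q_j$, and sends the others to distinct reduced words. Hence $q_1w=0=q_2w$ forces $w=0$. For $w\in G$ we have
$$exw=\sum_j\sum_{i\neq j}p_iq_jw,\qquad(1-e)xw=\sum_j\Big(q_jw-\sum_{i\neq j}p_iq_jw\Big).$$
Terms with different pairs $(i,j)$, and the terms $q_jw$, involve disjoint sets of reduced words. Since $r\geq2$, either expression can vanish only if all the $q_jw$ vanish, that is, only if $w=0$. Therefore the map
$$G\oplus G\to G,\qquad(w,w')\mapsto exw+(1-e)xw',$$
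is injective.

Now $F$ is the tensor algebra, over $S=\C e\oplus\C(1-e)$, of the free bimodule $F_1=SxS$. We have just shown that $F_1\otimes_SG\to G$ is injective. Choose a graded $S$-module complement $N$ to its image. By induction on the degree, $F\otimes_SN\to G$ is bijective. As $S$ is semisimple, $N$ lifts to an $S$-submodule of $C_r$, and then $F\otimes_SN\simeq C_r$. The degree zero part of $N$ contains $S$ as a direct summand, which proves the claim for $C_r$.

The argument for $L_r$ is the same, with no letters $p_j$ and with $S=\C$.
\end{proof}

\subsection{Retractions}
Here we use the coaction on the rows.

\begin{lemma}\label{lem:retract}
For $r\geq2$, the inclusions $F\subset C_r$ and $\C[x]\subset L_r$ have bimodule retractions.
\end{lemma}

\begin{proof}
The statement does not involve $n$, so we may take $n=r+3$. By Lemma \ref{lem:proj} and Cohn's theorem, $C_r$ embeds in $T_2=C_r*_FC_3$, and $T_2$ embeds in $A=A_s(n)$ by Theorem \ref{thm:rows}.

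For $\xi$ in the algebra $\C^n$, put
$$u_j(\xi)=\sum_i\xi_iu_{ij},\qquad Q(\xi)=\sum_{j\leq r}u_j(\xi),\qquad Q_i=Q(e_i).$$
The $Q_i$ are idempotents with sum $Q(1)=r$. Let $\Sigma\subset\C^n$ be the unital subalgebra generated by $e_1+e_2$ and $e_3$. Inside $A$, the algebra $C_r$ is generated by elements $u_j(\xi)$ with $\xi\in\Sigma$, and $F$ is the subalgebra generated by $Q(\Sigma)$.

The $Q_i$ generate a left coideal $*$-subalgebra $\Pi'\subset A$ containing $F$. As in Proposition \ref{prop:coideal}, the orthogonal projection $E\colon A\to\Pi'$ is a left colinear $\Pi'$-bimodule map. It is enough to prove that $E(C_r)\subset F$.

Fix $j_1,\ldots,j_m$. The map
$$W^{\otimes m}\to\Pi',\qquad\xi_1\otimes\cdots\otimes\xi_m\mapsto E\big(u_{j_1}(\xi_1)\cdots u_{j_m}(\xi_m)\big),$$
is left colinear. By cosemisimplicity it lifts through the surjection $\bigoplus_sW^{\otimes s}\to\Pi'$ given by products of the $Q_i$. It is thus a linear combination of the maps $T_\pi$ followed by this surjection.

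Let us evaluate one such map on $\xi_1\otimes\cdots\otimes\xi_m$. For a block $\beta$ of $\pi$, let $\xi_\beta$ be the product in $\C^n$ of the $\xi_t$ attached to its inputs. Blocks without outputs contribute scalars. Among the other blocks there is one, say $\beta$, whose outputs form an interval. Summing over its label and using $Q_i^2=Q_i$ produces the factor $Q(\xi_\beta)$. If this interval lies between two outputs of another block, then $\beta$ has no inputs, because $\pi$ is noncrossing, and the factor is the scalar $Q(1)$.

Proceeding inductively, we find a scalar multiple of a product of elements $Q(\xi_\beta)$. If all the $\xi_t$ belong to $\Sigma$, so do the $\xi_\beta$, and the result lies in $F$. This proves that $E(C_r)\subset F$.

For the second inclusion, compose $L_r\subset C_r\to F$ with the algebra map $F\to\C[x]$ that kills $e$ and fixes $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:columns}}
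The first two standard maps are covered by Lemmas \ref{lem:proj} and \ref{lem:retract}.

Consider next $L_2\subset C_2$. Killing $p_1$ and $p_2$ gives an algebra retraction. Separating the longest initial string of letters $q_j$ in a reduced word shows that
$$C_2=L_2\oplus\bigoplus_wL_2w,$$
where $w$ runs over the reduced words beginning with $p_1$ or $p_2$. If $w$ begins with $p_j$, then $L_2w\simeq L_2/L_2q_j$, which is projective. So the inclusion is admissible. The automorphism of $C_2$ that fixes $p_j$ and sends $q_j$ to $1-p_j-q_j$ shows that
\begin{equation}\label{eq:second}
L_2\to C_2,\qquad q_j\mapsto q_j+p_j,
\end{equation}
is an admissible inclusion as well.

In $D_2$, both $a_1$ and $b_2$ are orthogonal to both $a_2$ and $b_1$, and there are no other relations between these four idempotents. Let $I=L_2q_1\oplus L_2q_2$ be the kernel of the character of $L_2$ that kills $q_1$ and $q_2$. Then $D_2$ is the unitalization of $I\times I$, that is,
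\begin{equation}\label{eq:D2}
D_2\simeq L_2\times_\C L_2,
\end{equation}
where $(a_1,b_2)$ is the pair $(q_1,q_2)$ in the first copy of $I$, and $(a_2,b_1)$ is this pair in the second copy. The standard map $L_2\to D_2$ is the diagonal. It has the bimodule complement $I\times0$, which is projective on each side, so it is admissible.

Finally, suppose that $L_2\to D_r$ is admissible. Then so is the amalgam $D_{r+1}=D_r*_{L_2}C_2$. The standard map $L_2\to D_{r+1}$ is the composite of \eqref{eq:second} with the inclusion $C_2\subset D_{r+1}$, hence is admissible. We conclude by induction. \qed

\section{The $K$-theory of $A_s(n)$}

We now reassemble the pieces. The first task is to control the algebras along which we have cut.

\begin{lemma}\label{lem:regular}
The algebras $L_r$, $F$ and $\Pi_k$ are stably regular.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:wald}(2). The algebras $R\otimes L_r$ and $R\otimes F$ are obtained from regular noetherian rings by successive amalgams over $R$. Next, $R\otimes\Pi_k$ is the amalgam of $R\otimes L_2$ and $R\otimes L_{n-2}$ over the regular noetherian ring $R[x]$. The complements are free by Theorem \ref{thm:columns}, since projective $\C[x]$-modules are free.
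\end{proof}

\begin{proposition}\label{prop:pieces}
The following algebras are $K$-free, and the classes of the listed idempotents form a basis of $K_0$.
\begin{enumerate}
\item $L_r$, with basis $1,q_j$; \ $F$, with basis $1,e$; \ $C_r$, with basis $1,p_j,q_j$.
\item $\Pi_k$, with basis $1,q_1,\ldots,q_n$; \ $T_k$, with basis $1,q_1,\ldots,q_n,p_1,\ldots,p_{n-1}$.
\item $D_r$ for $r\geq2$, with basis $1,a_j,b_j$.
\item $H_k$ for $2\leq k\leq n-2$, with basis $1$ and $u_{ij}$, $i\leq k$, $j\leq n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Except for $D_2$, each step uses Proposition \ref{prop:MV}(2). The amalgams involved are admissible by Theorems \ref{thm:rows} and \ref{thm:columns}. They are taken over semisimple algebras, over $\C[x]$, or over the algebras of Lemma \ref{lem:regular}. In each of them, $K_0$ of the amalgamated subalgebra is a direct summand of $K_0$ of one factor, so $\varphi$ is split injective.

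(1) The algebras $L_r$ and $F$ are free products of copies of $\C^2$ and $\C[x]$. The algebra $C_r$ is obtained from $\C^{r+1}$ by amalgamating, for each $j$, the algebra $\C^3$ generated by $p_j,q_j$ along the algebra $\C^2$ generated by $p_j$.

(2) Use the first two formulas of \eqref{eq:columns} with $r=2$. For $T_k$, the two images of $[e]$ impose the single relation $\sum_j[p_j]=[1]$.

(3) The kernel $D_2a_1\oplus D_2b_2$ of the second projection in \eqref{eq:D2} is an idempotent ideal and a projective left module. Hence $\operatorname{Tor}_i^{D_2}(L_2,L_2)=0$ for $i>0$, and this persists after tensoring with $R$. A Milnor square with this Tor-vanishing property induces a homotopy cartesian square in $K$-theory \cite{sw,tam}. The character $L_2\to\C$ splits, so
$$K_m(R\otimes D_2)=K_m(R\otimes L_2)\times_{K_m(R)}K_m(R\otimes L_2).$$
This gives the claim for $r=2$. The formula $D_{r+1}=D_r*_{L_2}C_2$ then adds the two basis elements $[a_{r+1}]$ and $[b_{r+1}]$.

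(4) For $H_2=D_{n-2}*_{L_2}D_2$, the only relations imposed are that the classes in each of the two rows add up to $[1]$. By (2), the formula $H_{k+1}=H_k*_{\Pi_k}T_k$ adds the basis elements $[u_{k+1,j}]$, $j\leq n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Proposition \ref{prop:MV}(2) to $A_s(n)=H_2*_{\Pi_2}H_{n-2}$, numbering the rows of the second factor from $3$ to $n$. A basis of $K_0(\Pi_2)$ is given by
$$[1],\ [q_1],\ \ldots,\ [q_{n-1}],\ \kappa=\sum_{j=1}^n[q_j]-2[1].$$
The class $\kappa$ vanishes in both factors, because the classes in each row add up to $[1]$. The other basis elements impose that the two units have the same class, and that $\sum_i[u_{ij}]=[1]$ for $j\leq n-1$. These $n$ relations eliminate the second unit and the classes $[u_{nj}]$, $j\leq n-1$.

Hence $\Ker\varphi=\Z\kappa$, and $\Coker\varphi$ is free with basis $[1]$ and $[u_{ij}]$, $i,j\leq n-1$. Finally, apply Lemma \ref{lem:boundary} with $w_1$ the first two rows of $u$, with $w_2$ the remaining rows, and with $\rho=\operatorname{diag}(q_1,\ldots,q_n)$. It gives $\partial[u]=\pm\kappa$, and the theorem follows.
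\end{proof}

The result extends to free wreath products \cite{bic04}. For a Hopf algebra $B$, the free wreath product $B*_wA_s(n)$ is generated by $A_s(n)$ and $n$ copies of $B$, the $i$-th copy being required to commute with the $i$-th row of $u$. For $B=\C\Z_p$ this is the algebra $A_h^p(n)$ of the quantum reflection group. Let $\widetilde K_m(R\otimes B)$ be the kernel of the map $K_m(R\otimes B)\to K_m(R)$ induced by the counit.

\begin{corollary}
For $n\geq4$ we have
$$K_m\big(R\otimes(B*_wA_s(n))\big)\simeq K_m(R)^{n^2-2n+2}\oplus K_{m-1}(R)\oplus\widetilde K_m(R\otimes B)^{n^2}.$$
In particular, $K_m(R\otimes A_h^p(n))\simeq K_m(R)^{pn^2-2n+2}\oplus K_{m-1}(R)$.
\end{corollary}

\begin{proof}
As in \cite{ft}, the free wreath product is obtained from $A_s(n)$ by amalgamating $B\otimes\C^n$ along each of the $n$ rows. The inclusion $\C^n\subset B\otimes\C^n$ is split by the counit. By Proposition \ref{prop:MV}(1), each amalgam therefore adds a direct summand $\widetilde K_m(R\otimes B)^n$.
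\end{proof}

\section{The free orthogonal and unitary algebras}

Let $n\geq2$. Denote by $G_k$ the algebra generated by the entries of a $k\times n$ matrix $v$ with $vv^t=1$. When $k=1$ we write $y=(y_1,\ldots,y_n)$ for this matrix. Let $\Omega$ be the algebra generated by the entries of an $n\times n$ matrix $Q$ with
$$Q^2=Q,\qquad\sum_jQ_{jj}=1.$$
It maps to $G_1$ by $Q\mapsto y^ty$, and to $G_{n-1}$ by $Q\mapsto1-v^tv$.

\begin{proposition}\label{prop:orth}
We have an admissible amalgam $A_o(n)=G_1*_\Omega G_{n-1}$, and $\Omega$ is the even part of $G_1$.
\end{proposition}

\begin{proof}
In the amalgam we have $y^ty+v^tv=1$. Moreover $yv^t=yQ(1-Q)v^t=0$, and similarly $vy^t=0$. Together with $yy^t=1$ and $vv^t=1$, these are the relations of $A_o(n)$.

The algebras $G_k$ are right comodule $*$-algebras, each row being a copy of $W$. So is $\Omega$, with $Q_{ij}^*=Q_{ji}$ and with $Q$ a copy of $W\otimes W$. Multiplication induces a colinear surjection $W^{\otimes2r}\to\gr_r\Omega$. It kills $N_{2r}$: the trace relation accounts for the pairs of positions $(2s-1,2s)$, and the relation $Q^2=Q$ for the pairs $(2s,2s+1)$. So $\gr_r\Omega$ is simple or zero.

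The image of $\Omega$ in $A_o(n)$ is infinite-dimensional, since $Q_{11}$ takes infinitely many values on the classical orthogonal group. As in Lemma \ref{lem:sphere}, it follows that $\Omega$ embeds in $A_o(n)$. Hence it embeds in $G_1$, where its image is the even part. Admissibility follows from Proposition \ref{prop:coideal}.
\end{proof}

Let $\Gamma$ be either the trivial group or $\Z_2$, the latter acting by changing the sign of the generators of $G_k$ and $A_o(n)$. Let $\pi_\pm$ be the minimal idempotents of $\C\Z_2$. Suppose that $C\subset B$ is admissible, that $\Gamma$ acts on $B$ and fixes $C$, and that the retraction is $\Gamma$-invariant. Then $C\otimes\C\Gamma\subset B\rtimes\Gamma$ is admissible. This applies to the two inclusions of Proposition \ref{prop:orth}, whose retractions are colinear, hence invariant.

\begin{lemma}\label{lem:Gk}
The algebra $G_k\rtimes\Gamma$ is $K$-free, with $K_0(G_k\rtimes\Gamma)=K_0(\C\Gamma)$. The algebra $\Omega$ is stably regular and $K$-free, with basis $[1],[Q]$.
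\end{lemma}

\begin{proof}
For a nonempty set $J$ of columns, let $P_J$ be the free algebra on the $v_{ij}$ with $i\leq k$ and $j\in J$. Let $\Phi$ be the free algebra on elements $x_{ii'}$, $i,i'\leq k$, and map it to $P_J$ by $x_{ii'}\mapsto\sum_{j\in J}v_{ij}v_{i'j}$.

If $\sum x_{ii'}w_{ii'}=0$ in $P_J$, looking at the first two letters shows that all the $w_{ii'}$ vanish. As in Lemma \ref{lem:proj}, $P_J$ is then free over $\Phi$ on each side, with a basis containing $1$. The even part of $P_J$ is the tensor algebra of the space of quadratic words, and the $x_{ii'}$ are linearly independent in that space. So the even part retracts onto $\Phi$ as an algebra. Extending by zero on the odd part gives a $\Gamma$-invariant bimodule retraction.

We therefore have an admissible amalgam
$$G_k\rtimes\Gamma=(P_{\{1\}}\rtimes\Gamma)*_{\Phi\otimes\C\Gamma}(P_{\{2,\ldots,n\}}\rtimes\Gamma),$$
with free complements, in which the second map is preceded by $x_{ii'}\mapsto\delta_{ii'}-x_{ii'}$. The three algebras on the right are tensor algebras over $\C\Gamma$. The first assertion follows from Theorem \ref{thm:wald} and Proposition \ref{prop:MV}.

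For $k=1$ we have $\Phi=\C[x]$, so $G_1\rtimes\Z_2$ is stably regular by Theorem \ref{thm:wald}(2). The idempotent $\pi_+$ is full in this algebra, since $\pi_-=\sum_jy_j\pi_+y_j$, and the corresponding corner is $\Omega$. Under this Morita equivalence, $[1]$ corresponds to $[\pi_+]$, and $[Q]$ to $[y^t\pi_-y]=[\pi_-]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orth}]
Apply Proposition \ref{prop:MV}(2) to the amalgam of Proposition \ref{prop:orth}. The class $[Q]$ becomes $[1]$ in $K_0(G_1)=\Z$, and $n[1]-(n-1)[1]=[1]$ in $K_0(G_{n-1})=\Z$. Hence $\Coker\varphi=\Z[1]$, and $\Ker\varphi$ is generated by $[Q]-[1]$. By Lemma \ref{lem:boundary}, this generator is, up to sign, the boundary of the fundamental matrix. This settles the case of $A_o(n)$.

The algebra $A_u(n)$ is generated by the entries of two $n\times n$ matrices $a,b$ with
$$ab^t=ba^t=a^tb=b^ta=1.$$
The algebra $A_o(n)\rtimes\Z_2$ is generated by $\pi_\pm$ and the entries of $\pi_+v\pi_-$ and $\pi_-v\pi_+$, which satisfy the same four relations with $\pi_\pm$ in place of $1$. Adjoining matrix units with diagonal entries $\pi_\pm$ thus gives
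$$M_2(A_u(n))=(A_o(n)\rtimes\Z_2)*_{\C\Z_2}M_2(\C)=(G_1\rtimes\Z_2)*_{\Omega\otimes\C\Z_2}B,$$
where $B=(G_{n-1}\rtimes\Z_2)*_{\C\Z_2}M_2(\C)$. These amalgams are admissible. By Lemma \ref{lem:Gk} and Proposition \ref{prop:MV}, the algebra $B$ is $K$-free, and $K_0(B)=\Z$ is generated by $[\pi_+]=[\pi_-]$.

The group $K_0(\Omega\otimes\C\Z_2)$ has basis $[\pi_\pm]$, $[Q\pi_\pm]$. In $K_0(G_1\rtimes\Z_2)$ these classes become $[\pi_\pm]$ and $[\pi_\mp]$ respectively. In $K_0(B)$ all four become the generator. So $\Ker\varphi\simeq\Z^2$, and $\Coker\varphi\simeq\Z$ is generated by $[\pi_+]$, which corresponds to the free $A_u(n)$-module of rank one. Proposition \ref{prop:MV}(2) gives the stated formula.

In both cases $K_0$ is generated by $[1]$, so all finitely generated projective modules are stably free.
\end{proof}

\end{document}
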